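\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Let}[2]{\mathtt{let}\;#1=#2\;\mathtt{in}\;}
\newcommand{\Letp}[2]{\mathtt{letp}\;\langle#1\rangle=#2\;\mathtt{in}\;}
\newcommand{\der}{\mathtt{der}\,}
\newcommand{\obs}{\mathtt{obs}}
\newcommand{\coin}{\mathtt{coin}}
\newcommand{\B}{\mathsf B}
\newcommand{\tr}{\mathtt t}
\newcommand{\fa}{\mathtt f}
\newcommand{\oc}{{!}}
\newcommand{\lo}{\multimap}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\rnd}{\mathsf{rnd}}
\newcommand{\Put}{\mathsf{put}\,}
\newcommand{\all}{\mathsf{all}}
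\title{Higher-Order Bayesian Networks, Subexponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Faggian, Pautasso and Vanoni compile higher-order probabilistic programs into
Bayesian networks and compute their semantics compositionally. The cost can be
exponential in the number $n$ of random variables, even for programs that use
only a few small types. We prove that inference is \emph{subexponential}
whenever the simple typing judgments of the program range over a fixed finite
set. If thunk types are nested at most $d$ deep, the compiled network has
treewidth $O(n^{d/(d+1)})$, and this exponent is \emph{optimal} for every $d$.

We then go below the cost dictated by treewidth, with a compositional
computation that exploits the exchangeability of calls. It takes polynomial
time at depth one, whereas depth two is \#P-hard. At each depth $d\ge2$ we
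determine, under \#ETH, the optimal cost in terms of the size of the
intersection types, up to a constant factor in the exponent.
\end{abstract}

\section{Introduction}
This paper studies how the types of a higher-order probabilistic program limit
the cost of exact inference. The standard algorithms for a Bayesian network
(BN) take time exponential in its treewidth \cite{LS88}, which can be
proportional to the number of nodes. A network generated by a typed program
has more structure, and we measure how much.

\paragraph{Higher-Order Bayesian Networks.}
Faggian, Pautasso and Vanoni \cite{FPV} equip a probabilistic
call-by-push-value calculus with intersection types. They prove that a
derivation $\pi$ of ground type compiles into a BN, and that the marginal
$\sem\pi$ can be computed by induction on $\pi$. The cost is $O(n\cdot2^W)$,
where $n$ counts the random variables and $W\le n$ is the largest number of
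variables in an intermediate factor \cite[Sects.~6, 7, 9]{FPV}. Later work
reorganizes linear or first-order programs to obtain the cost of variable
elimination \cite{EFP,DEEF,PL}. Those bounds are still exponential in a width,
and they do not say how large the width of a higher-order program can be.

\paragraph{This Paper.}
For a finite set $\Theta$ of simple types, a \emph{$\Theta$-program} is a
simply typed program in which every subterm, abstracted over its free
variables, has a type in $\Theta$. Every simply typed program is a
$\Theta$-program for some $\Theta$. Fixing $\Theta$ bounds neither the length
of the program, nor the number of calls, nor the number of random variables
held by a closure. The \emph{depth} $d$ of $\Theta$ is the maximal nesting of
the thunk type $\oc$. Its \emph{dimension} $c$ (Sect.~\ref{sec:count}) counts
the Boolean behaviors of the innermost thunks. Let $\log^{(i)}$ be the
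$i$-fold iterated binary logarithm, and put
\[
h_{2,c}(S)=S^{c/(c+1)},\qquad
h_{d,c}(S)=\frac{S}{(\log^{(d-2)}S)^{1/c}}\quad(d\ge3).
\]
As in \cite{FPV}, the input of inference is the derivation $\pi$. We write
$\poly$ for a polynomial in its written size.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\Theta$, of depth $d$ and dimension $c$. Let $\pi$ be the derivation of a
$\Theta$-program, with $n$ random variables and judgments of size at most $S$.
\begin{enumerate}
\item The compiled BN has treewidth $O(n^{d/(d+1)})$, and $\sem\pi$ is
computable in time $\poly\cdot2^{O(n^{d/(d+1)})}$. For every $d$, some
$\Theta$ attains the treewidth bound.
\item $\sem\pi$ is computable compositionally in time $\poly$ if $d\le1$, and
in time $\poly\cdot2^{O(h_{d,c}(S))}$ if $d\ge2$.
\item For every $d\ge2$ and $c\in\{2,4,8,\dots\}$, there is such a $\Theta$ for
which inference is \#P-hard and, unless \#ETH fails, impossible in time
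$\poly\cdot2^{o(h_{d,c}(S))}$.
\end{enumerate}
\end{theorem}

The hypothesis \#ETH \cite{Dell} says that, for some $\delta>0$, the models of
a 3-CNF with $b$ variables cannot be counted in time $O(2^{\delta b})$. The
theorem comes from three contributions.
\begin{itemize}
\item \emph{Compilation with a width guarantee.} We build a tree decomposition
from the run of the program (Sect.~\ref{sec:width}). Some restriction on types
is necessary, since every BN is the compilation of some term.
\item \emph{A lifted semantics.} We index factors by Boolean types instead of
assignments to names (Sect.~\ref{sec:lifted}). This computation applies to
every closed ground derivation of \cite{FPV}, including those of untyped and
recursive programs.
\item \emph{Lower bounds, type by type.} The length of a lifted factor is
optimal among bilinear semantics, unconditionally. Moreover, a constant
fraction of its logarithm can be used to encode a counting problem
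(Sect.~\ref{sec:lower}).
\end{itemize}

\section{About Width, Sharing, and Exchangeability, Informally}

\paragraph{Large Factors, Small Width.}
Bind $f$ to $\oc\coin$ and force it $n$ times. The thunk has the intersection
type $[Y_1,\dots,Y_n]$, so its factor in \cite{FPV} has $2^n$ rows, although
the network has no edges. Each toss should be accounted for where $f$ is
\emph{called}, rather than where it is defined. This is possible because $f$
captures no random variable.

\paragraph{Large Width.}
Now let $f_0=\oc\coin$ and, for $i=1,\dots,m$, bind $f_i$ to
\[
\Let{x}{\coin}\oc\big(\Let{y}{\der f_{i-1}}\phi_i\langle x,y\rangle\big),
\]
where $\phi_i$ is a conditional probability table (CPT). Force $f_m$ $m$ times.
Each call creates a path adjacent to all $m$ captured coins. The network has
$n=\Theta(m^2)$ nodes and a $K_{m,m}$ minor, so its treewidth is
$\Omega(\sqrt n)$. The width comes from captured variables that are read often.
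There cannot be many of those, and this trade-off gives
Thm.~\ref{thm:main}(1).

\paragraph{Exchangeability.}
The calls to a thunk are exchangeable. So the weight that $f_i$ gives to $m$
outcomes depends only on how many are true, and $m+1$ numbers replace $2^m$. At
higher types we need multisets of multisets. Counting those gives $h_{d,c}$.

\section{Preliminaries on Calculus and Types}
We present the system of \cite{FPV} over an arbitrary set of \emph{atoms}
$\alpha$. We use three such sets: names of random variables, the Booleans
$\{\tr,\fa\}$, and a singleton $\{\bullet\}$.

\paragraph{Terms.}
\[
\begin{array}{rcl}
t,u,s&::=&v\mid\phi\langle v_1,\dots,v_k\rangle\mid\obs(v=\mathtt b)\mid
\Let xut\mid\Letp{x,y}vt\mid t\,v\mid\lambda x.t\mid\der v\\
v,w&::=&x\mid\alpha\mid\langle v,w\rangle\mid\oc t
\end{array}
\]
Here $\mathtt b$ is a Boolean and $\phi$ is a rational CPT with $k\ge0$
parents. This covers the \texttt{sample} and \texttt{case} constructs of
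\cite{FPV}. A fair CPT without parents is written $\coin$. A \emph{program} is
a closed term of ground type without atom constants.

\paragraph{Simple Types.}
Ground simple types are tensors of $\B$. Positive types are the ground types
and the types $\oc\tau$. A general type is positive, or is $\tau\lo\tau'$ with
$\tau$ positive. Variables have positive types, pairs have ground types, and
the rules are the usual ones \cite[Sect.~3]{FPV}. A subterm of type $\tau$ whose
free variables have types $\tau_1,\dots,\tau_k$ has \emph{signature}
$\tau_1\lo\cdots\lo\tau_k\lo\tau$. In a $\Theta$-program all signatures lie in
$\Theta$.

\paragraph{Intersection Types.}
Types are given by $L::=\alpha\mid L\otimes L$, \ $P::=L\mid[A_1,\dots,A_m]$,
and $A::=P\mid P\lo A$, where brackets denote multisets. A context $\Lambda$
assigns ground types. A context $\Gamma$ assigns multisets to the other
variables, by default $[\,]$.
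\begin{gather*}
\frac{}{\Lambda,x:P\vdash x:P}\qquad
\frac{}{\Lambda\vdash\alpha:\alpha}\qquad
\frac{}{\Lambda\vdash\phi\langle v_1,\dots,v_k\rangle:\alpha}\qquad
\frac{}{\Lambda\vdash\obs(v_1=\mathtt b):\alpha_1}\\[4pt]
\frac{\Lambda\vdash v:L\quad\Lambda\vdash w:L'}
 {\Lambda\vdash\langle v,w\rangle:L\otimes L'}\qquad
\frac{\Lambda\vdash v:L\otimes L'\quad\Lambda,\Gamma,x:L,y:L'\vdash t:A}
 {\Lambda,\Gamma\vdash\Letp{x,y}vt:A}\\[4pt]
\frac{\Lambda,\Gamma\vdash u:P\quad\Lambda,\Gamma',x:P\vdash t:A}
 {\Lambda,\Gamma\uplus\Gamma'\vdash\Let xut:A}\qquad
\frac{\Lambda,\Gamma\vdash t:P\lo A\quad\Lambda,\Gamma'\vdash v:P}
 {\Lambda,\Gamma\uplus\Gamma'\vdash t\,v:A}\\[4pt]
\frac{\Lambda,\Gamma,x:P\vdash t:A}{\Lambda,\Gamma\vdash\lambda x.t:P\lo A}\qquad
\frac{(\Lambda,\Gamma_i\vdash t:A_i)_{i=1}^m}
 {\Lambda,\biguplus_i\Gamma_i\vdash\oc t:[A_1,\dots,A_m]}\qquad
\frac{\Lambda,\Gamma\vdash v:[A]}{\Lambda,\Gamma\vdash\der v:A}
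\end{gather*}
In the CPT and $\obs$ axioms, $v_i$ is an atom $\alpha_i$ or a variable with
$\Lambda(v_i)=\alpha_i$. A judgment records only the free variables of its
subject, so $\Lambda$ is tacitly restricted in each premise.

The premises of a $\oc$-rule are sorted by a fixed total order on types.
Different orders among premises of equal type give different derivations. We
write $\rho\approx\rho'$ for equality up to permuting premises of $\oc$-rules.
A map $f$ between sets of atoms sends $\rho$ to a derivation $f\rho$, defined
up to $\approx$.

The \emph{size} of a type or judgment is the number of occurrences of atoms and
multisets in its types, and $|\pi|$ is the number of rules of $\pi$. An atom
\emph{refines} $\B$, a multiset refines $\oc\tau$ if all its elements refine
$\tau$, and refinement commutes with $\otimes$ and $\lo$.

\paragraph{The Network and its Semantics.}
A derivation $\pi$ of $\vdash t:L$ for a program $t$ is \emph{named} if its
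atoms are names and its CPT axioms have distinct result types $X_1,\dots,X_n$.
Its BN has these nodes, the parents of a node being the arguments in its axiom.
The \emph{treewidth} of the BN is that of its moral graph, in which each node
forms a clique with its parents.

The \emph{weight} of a Boolean derivation is the product of
$\phi(\alpha\mid\alpha_1,\dots,\alpha_k)$ over its CPT axioms and of the
indicator $[\alpha_1=\mathtt b]$ over its $\obs$ axioms. For an assignment
$\sigma_0$ to the names of $L$, the number $\sem\pi(\sigma_0)$ is the sum of the
weights of $\sigma\pi$ over the assignments $\sigma$ to $X_1,\dots,X_n$ that
extend $\sigma_0$. This is the semantics of \cite[Sects.~6, 8]{FPV}, except that
we keep as zeros the rows that contradict the evidence.

\paragraph{Runs.}
A \emph{ground value} is a tuple of atoms, and we identify it with its type. A
\emph{proper value} is a ground value or a closed thunk. Closed terms reduce
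under the contexts $E::=[\cdot]\mid E\,v\mid\Let xEt$ by the rules
\begin{gather*}
(\lambda x.t)v\to t\{v/x\},\qquad\Let xvt\to t\{v/x\},\qquad\der\oc t\to t,\\
\Letp{x,y}{\langle w,w'\rangle}t\to t\{w/x,w'/y\},\qquad
\obs(\alpha=\mathtt b)\to\alpha,\qquad\phi\langle\vec\alpha\rangle\to\alpha',
\end{gather*}
where $v$ is proper, $w,w'$ are ground, and $\alpha'$ is any atom. A \emph{run}
is a reduction sequence ending in a ground value. The next lemma is a form of a
familiar property of non-idempotent types \cite{dC,DFR}.

\begin{lemma}[Runs and Derivations]\label{lem:run}
For closed $t$, there is a bijection $r\mapsto\rho(r)$ from runs of $t$ to
derivations of ground judgments $\vdash t:L$. The run ends in $L$, its CPT and
$\obs$ steps match the corresponding axioms, and $\rho(fr)\approx f\rho(r)$ for
every map $f$ of atoms. If $t$ is simply typed, each judgment of $\rho(r)$
refines the corresponding simple judgment.
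\end{lemma}
\begin{proof}
Let $v$ be proper. We first match derivations of $\Sigma\vdash s\{v/x\}:A$
bijectively with pairs of derivations of $\Sigma,x:P\vdash s:A$ and
$\vdash v:P$.

A ground $v$ has exactly one derivation, and we exchange its copies with the
axioms for $x$. If $v$ is a thunk, its typed copies at the positions of $x$ end
in $\oc$-rules, of types $P_1,\dots,P_m$ from left to right. Replace these by
axioms for $x$, put $P=\biguplus_iP_i$, and collect all their premises in one
$\oc$-rule, keeping premises of equal type in left-to-right order. The inverse
deals out the premises in that order. Up to $\approx$, collecting premises is
independent of the orders and commutes with $f$.

By induction on typing, a closed typable term is a proper value, an
abstraction, or uniquely of the form $E[s]$ with $s$ a redex. A derivation of
$E[s]$ has exactly one subderivation for $s$. For a substitution step, apply the
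bijection above to it. For $\der\oc u$, delete its last two rules. For a CPT or
an observation, replace the axiom by the axiom for its result atom. Thus
derivations of $E[s]$ correspond bijectively to pairs of a step and a
derivation of the reduct, with the same type.

Each step lowers the number of rules other than variable, constant, pair and
$\oc$-rules. Iterating therefore ends at a ground value, and gives the
bijection. Its properties follow by induction backwards along the run. For the
last one, steps preserve simple typing, and the type $P$ above is built from
types of copies of $v$.
\end{proof}

The \emph{shape} of a type, judgment or derivation is its image over
$\{\bullet\}$.

\begin{corollary}[Boolean Derivations]\label{cor:bool}
Let $\pi$ be a named derivation of $\vdash t:L$. Every ground derivation for
$t$ has the shape of $\pi$, up to $\approx$. The total weight of the Boolean
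derivations of $\vdash t:\sigma_0L$ is $\sem\pi(\sigma_0)$.
\end{corollary}
\begin{proof}
Write $\pi=\rho(r)$. No step inspects an atom, and the only choices are the
results of CPT steps. Hence $t$ has one run over $\{\bullet\}$, and its Boolean
runs are the $2^n$ distinct runs $\sigma r$. Apply Lemma~\ref{lem:run}.
\end{proof}

\section{The Width of Compiled Networks}\label{sec:width}
In this section we prove Thm.~\ref{thm:main}(1). Constants depend only on
$\Theta$.

\subsection{From Runs to Tree Decompositions}
\paragraph{Nodes and Objects.}
We read the named run of a $\Theta$-program in the usual big-step form, with
environments in place of substitutions. An \emph{object} is a name or a
closure. A \emph{node} is one evaluation of a subterm, in an environment $\eta$
for its free variables, on the list of arguments that its type expects. It
returns a closure or a tuple of names.
\begin{itemize}
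\item The terms $x$ and $\obs(x=\mathtt b)$ return $\eta(x)$. A pair evaluates
its components.
\item A CPT \emph{reads} the names in $\eta$, once per variable, and creates a
new name.
\item $\oc u$ creates a new closure $(u,\eta)$.
\item \texttt{let} and \texttt{letp} evaluate their first subterm, bind the
result, and evaluate the second.
\item $u\,v$ evaluates $v$, and then $u$ with one more argument. The term
$\lambda x.u$ binds its first argument and evaluates $u$.
\item $\der v$ evaluates $v$ to a closure $(u,\eta')$ and \emph{calls} it: it
evaluates $u$ in $\eta'$, at the \emph{body node} of the call.
\end{itemize}
In the last three items, the final evaluation receives the pending arguments
and supplies the result. The \emph{interface} of a node consists of the objects
in its environment, arguments and result, together with the called closure if
it is a $\mathtt{der}$ node. Interfaces have at most $K=O(1)$ objects.

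\paragraph{Routes.}
An \emph{event} is a read of a name or a call of a closure. Its \emph{route} is
the sequence of nodes through which that object was handed from its creation to
the event. The object lies in the interface of each of them. Two consecutive
nodes on a route are related in one of three ways.
\begin{enumerate}
\item[(a)] One evaluates the other as an immediate subterm.
\item[(b)] They are the $\mathtt{der}$ node and the body node of a call, and the
object is among the arguments or in the result of that call.
\item[(c)] They are the node creating a closure and the body node of a call $a$
of that closure, and the object is in its environment. We say that the route
\emph{enters $a$ by capture}.
\end{enumerate}

\begin{definition}[Live Events]
Fix $\Delta\ge1$. A name is \emph{light} if it is read at most $\Delta$ times.
The \emph{live} events form the least set that contains every read of a light
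name, and contains a call $a$ whenever the route of a live event enters $a$ by
capture.
\end{definition}

A closure can hold many light names, and different calls could in principle
reach different ones. The key point is that simple types allow only boundedly
many possibilities.

\begin{lemma}[Few Live Calls]\label{lem:live}
Every closure has $O(\Delta)$ live calls.
\end{lemma}
\begin{proof}
Let $a$ be a call of a closure $\kappa$, and let $X$ be a name. Repeat the run
with one change. At $a$, evaluate the body in a copy of the environment of
$\kappa$ in which every occurrence of $X$, also inside nested closures, is
\emph{marked}. Marks travel with names and do not affect evaluation. Let
$U(a,X)$ be the set of reads that receive a marked $X$. We prove three claims.

\emph{(i) If $a$ is live, then $U(a,X)\ne\emptyset$ for some light $X$.} We use
induction on the definition of liveness. If the route of a read of a light $X$
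enters $a$ by capture, that read belongs to $U(a,X)$. If the route of a live
call $a'$ enters $a$ by capture, then for each $X$ the marking at $a$ makes $a'$
call a copy in which all occurrences of $X$ are marked. Hence
$U(a,X)\supseteq U(a',X)$, and the induction hypothesis applies to $a'$.

\emph{(ii) For distinct calls $a,a'$ of $\kappa$, the sets $U(a,X)$ and
$U(a',X)$ are disjoint.} Mark at both calls, in two colors. The closure
$\kappa$ exists before either marking, and marking copies only objects older
than $\kappa$. So both calls start from $\kappa$ itself, which has no marks. No
occurrence of $X$ can therefore receive both colors.

\emph{(iii) As $a$ ranges over the calls of $\kappa$, the set
$\{X:U(a,X)\ne\emptyset\}$ takes $O(1)$ values.} Use the set-theoretic model of
call-by-push-value for the writer monad over $(\{0,1\},\vee)$. Its sets of
values $\mathcal V$ and of computations $\mathcal C$ are finite:
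\[
\mathcal V(\B)=\{0,1\},\quad
\mathcal V(\tau\otimes\tau')=\mathcal V(\tau)\times\mathcal V(\tau'),\quad
\mathcal V(\oc\tau)=\mathcal C(\tau),\quad
\mathcal C(\tau\lo\tau')=\mathcal C(\tau')^{\mathcal V(\tau)},
\]
and $\mathcal C(\tau)=\mathcal V(\tau)\times\{0,1\}$ for positive $\tau$.
Interpret marked names by $1$, other names by $0$, and $\obs$ by the identity.
A CPT returns $0$ and writes the disjunction of its arguments. Each step
preserves the denotation, except that a CPT step removes its own written bit.
So a closed ground term writes $1$ exactly when its run reads a marked name.

Substituting its environment turns $\kappa$ into a closed thunk $\oc u$, of some
type $\oc\tau$. Let $u^X$ be $u$ with $X$ marked. Just after $a$, the marked run
is in a state $E_a[u^X]$, where $E_a$ does not depend on $X$. The bit written by
this term is $e_a(\sem{u^X})$, for a function $e_a:\mathcal C(\tau)\to\{0,1\}$
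determined by $E_a$. Since $u^X$ does not depend on $a$, the set in (iii) is
determined by $e_a$. There are only $2^{|\mathcal C(\tau)|}$ such functions.

Now group the calls of $\kappa$ by the set in (iii). If a group contains a live
call, (i) gives a light $X$ with $U(a,X)\neq\emptyset$ for every $a$ in the
group. By (ii), the group has at most $\Delta$ members.
\end{proof}

\begin{theorem}[Light Names Have Small Width]\label{thm:light}
In the BN of a $\Theta$-program of depth $d$, the names read at most $\Delta$
times induce a subgraph of the moral graph of treewidth $O(\Delta^d)$.
\end{theorem}
\begin{proof}
Arrange the nodes in a tree $\mathcal T$. A node evaluated as an immediate
subterm is a child of the node that evaluates it. The body node of a live call
is a child of the node that \emph{created} the closure. The body node of any
other call is a child of its $\mathtt{der}$ node. Parents start before their
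children, so $\mathcal T$ is a tree.

For a node $\nu$, let $R(\nu)$ be the least set of objects that contains the
interface of $\nu$ and, with each closure, the objects in the arguments and
results of its live calls. These objects have types of smaller depth than the
closure. Lemma~\ref{lem:live} therefore gives $|R(\nu)|=O(\Delta^d)$.

We claim that for every live event, with object $o$, some walk in $\mathcal T$
joins the creation of $o$ to the event through nodes $\nu$ with $o\in R(\nu)$.
We argue by \emph{downward} induction on the depth of the type of $o$, and
follow the route of the event. A step of kind (a) is an edge of $\mathcal T$. So
is a step of kind (c), because the call it enters is live by definition. So is a
step of kind (b) across a call that is not live.

There remains a step of kind (b) across a live call of a closure $\kappa$. The
type of $\kappa$ is deeper than that of $o$. By induction, a walk joins the
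$\mathtt{der}$ node to the creation of $\kappa$ through nodes with
$\kappa\in R(\nu)$, and hence with $o\in R(\nu)$. One more edge leads to the
body node. This proves the claim.

For a light name $X$, let $\mathcal T_X$ consist of its creation node and the
walks to all its reads. This is a subtree. Put $X$ in the bag of $\nu$ when
$\nu\in\mathcal T_X$. The bag is contained in $R(\nu)$, and the bag of a CPT
node contains all light names of that CPT. So we have a tree decomposition of
width $O(\Delta^d)$.
\end{proof}

In particular, no fixed $\Theta$ generates all square grids, however long the
programs are.

\begin{corollary}[Compiling with Sublinear Width]
The BN has treewidth $O(n^{d/(d+1)})$, and $\sem\pi$ is computable in time
$\poly\cdot2^{O(n^{d/(d+1)})}$.
\end{corollary}
\begin{proof}
There are at most $Kn$ reads, so at most $Kn/\Delta$ names are not light. Add
these, and the $O(1)$ output names, to every bag. The width becomes
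$O(n/\Delta+\Delta^d)$, and we take $\Delta=\lceil n^{1/(d+1)}\rceil$. The run
has $O(|\pi|)$ nodes, so the decomposition can be built in polynomial time.
Variable elimination along it \cite{LS88} computes $\sem\pi$, with the
observations as unary factors.
\end{proof}

\subsection{The Exponent Is Optimal}
\begin{theorem}[Butterflies]
For each $d\ge1$ there is a $\Theta$ of depth $d$ such that, for every
$\Delta\ge2$, some $\Theta$-program has $O(\Delta^{d+1})$ random variables and
treewidth at least $\Delta^d/2-1$.
\end{theorem}
\begin{proof}
Let $\tau_{d+1}=\B$ and $\tau_i=\oc(\B\lo\tau_{i+1})$, so that $\tau_1$ has
depth $d$. Take variables $f_i:\tau_i$. For $1\le i,j\le d$ define
$M_j^{d+1}=f_{d+1}$ and
\[
M_j^i=\oc\lambda x_i.\,\Let y{e_{ij}}\Let{f_{i+1}}{(\der f_i)\,y}M_j^{i+1},
\]
where $e_{jj}=\phi\langle x_j,x_{j-1}\rangle$ and $e_{ij}=x_i$ for $i\ne j$. A
\emph{$j$-stage} rebinds $f_1$ to $\Let{x_0}\coin M_j^1$. Define words by
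letting $\omega_0$ be empty and $\omega_j=(\omega_{j-1}\,j)^\Delta$.

The program binds $f_1$ to $\oc\lambda x_1.\cdots\oc\lambda x_d.x_d$, and
performs the stages in the reverse order of $\omega_d$. It then calls $f_1$
$\Delta$ times, calls each result $\Delta$ times, and so on for $d$ levels. The
calls are made depth first, each on a fresh coin. The signatures lie in a finite
set of depth $d$ that does not depend on $\Delta$.

The calls at level $j$ are indexed by $g\in[\Delta]^j$, where
$[\Delta]=\{0,\dots,\Delta-1\}$. The argument of such a call crosses the stages
in the order $\omega_d$, and each $j$-stage replaces it by a new child. This
gives a path of $\Delta^{d-j+1}$ names for each $g$, and $O(\Delta^{d+1})$ names
in all.

Cut each path into blocks of $\Delta$ consecutive names. Regard the $\Delta^d$
coins of the $1$-stages as the blocks of level $0$. By the form of $\omega_d$,
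the $i$th name on the path of $(g_1,\dots,g_j)$ has a parent in the $i$th block
of $(g_1,\dots,g_{j-1})$, counting from $0$.

Contract the blocks. Label a block of level $j$ by $g$ followed by the $d-j$
base-$\Delta$ digits of its number, least significant first. We obtain as a
minor the butterfly graph. It has levels $0,\dots,d$, each a copy of
$[\Delta]^d$, and vertices of levels $j-1$ and $j$ are adjacent when they agree
outside coordinate $j$.

Each vertex of level $0$ has one monotone path to each vertex of level $d$.
Every vertex lies on $\Delta^d$ of these $\Delta^{2d}$ paths. If the treewidth
is $w$, there is a set $Z$ of at most $w+1$ vertices whose removal leaves at
most half of level $0$ in each component \cite{RS}. Then $Z$ meets at least half
of the paths ending at any given vertex of level $d$. Hence
$(w+1)\Delta^d\ge\Delta^{2d}/2$.
\end{proof}

\section{A Lifted Semantics of Typed Terms}\label{sec:lifted}
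By the last theorem, elimination along a tree decomposition cannot be improved
in general. We now give a computation whose cost does not depend on treewidth.

\subsection{Lifted Factors}
In this subsection $\pi$ is any named derivation of $\vdash t:L$; the program
need not be simply typed. A \emph{filling} of a shape is a Boolean type of that
shape. The number $N$ of fillings satisfies $N(\bullet)=2$ and is multiplicative
over $\otimes$ and $\lo$. For a multiset in which the distinct shapes $A_i$ have
multiplicities $m_i$, it is
\[
\prod_i\binom{N(A_i)+m_i-1}{m_i}.
\]
For a judgment we multiply over its types. Let $N_\pi$ be the maximum over the
judgments of $\pi$.

\begin{definition}[Lifted Factor]
The \emph{pattern} of a rule consists of the subterm occurrence it types, the
shape of its conclusion, and the multiset of shapes of its premises. A Boolean
derivation for a subterm occurrence $u$ of $t$ is \emph{admissible} if each of
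its rules has the pattern of a rule of $\pi$. The \emph{lifted factor} $T_u$
maps a Boolean judgment $J$ for $u$ to the total weight of its admissible
derivations.
\end{definition}

These tables are a finite part of the weighted relational semantics
\cite{LMMP,ET}, selected by $\pi$. They are compositional at every type. For an
axiom, $T_u(J)$ is its weight. Otherwise it is the sum, over the admissible rule
instances concluding $J$, of the product of the entries for the premises.

\begin{theorem}[Lifted Cost]\label{thm:lifted}
We have $T_t(\vdash t:\sigma_0L)=\sem\pi(\sigma_0)$. All lifted factors can be
computed inductively with $O(|\pi|\,N_\pi^2)$ arithmetic operations, and in time
$\poly\cdot N_\pi^2$.
\end{theorem}
\begin{proof}
By Cor.~\ref{cor:bool}, every Boolean ground derivation for $t$ is admissible,
and the equality follows. For the cost, we process subterms from the leaves up
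and add the contribution of each distinct pattern once. Outside $\oc$-rules, a
rule instance is determined by its conclusion or by its at most two premises. A
pattern then costs $O(N_\pi^2)$.

Consider a $\oc$-pattern for $\oc u$, and list its premise shapes as
$H_1,\dots,H_m$. For a multiset $M$, write $M!$ for the product of the
factorials of its multiplicities, and put $H=[H_1,\dots,H_m]$. The contribution
to $\Lambda,\Gamma\vdash\oc u:M$ is
\[
\frac{M!}{H!}\sum_{J_1,\dots,J_m}\ \prod_{i=1}^mT_u(J_i),
\]
where $J_i=(\Lambda,\Gamma_i\vdash u:A_i)$ fills $H_i$,
$\biguplus_i\Gamma_i=\Gamma$, and $[A_1,\dots,A_m]=M$. Indeed, a multiset
$\mathcal J$ of premises has $M!/\mathcal J!$ orderings sorted by type, and it
occurs $H!/\mathcal J!$ times in the sum.

Compute these sums for all conclusions at once, adding one premise at a time. A
partial conclusion has at most $N_\pi$ fillings, because adjoining fixed
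fillings of the missing multiset elements is injective. So the pattern costs
$O((m+1)N_\pi^2)$. Summing over the patterns gives $O(|\pi|N_\pi^2)$.

Finally, the shape of an admissible derivation can replace a subderivation in
the shape of $\pi$. By Cor.~\ref{cor:bool}, it therefore has at most $|\pi|$
rules. So each entry sums at most $2^{\poly}$ products of at most $|\pi|$ CPT
entries, and all numbers have polynomial length.
\end{proof}

Both $N_\pi$ and $W$ can be read off $\pi$ beforehand, so one can always run the
cheaper of this computation and that of \cite{FPV}.

\subsection{The Cost at Simple Types}\label{sec:count}
The \emph{dimension} of a type of depth $1$ is the sum, over its occurrences of
subtypes $\oc\tau'$, of $2^{k}$, where $k$ counts the occurrences of $\B$ in
$\tau'$. For depth $d\ge2$, it is the largest dimension of a type $\tau'$ of
depth $d-1$ such that $\oc\tau'$ occurs in it. The dimension of $\Theta$ is the
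largest among its deepest members. For example, $\oc^d\B^{\otimes k}$ has depth
$d$ and dimension $2^k$.

\begin{proposition}[Counting Boolean Types]\label{prop:count}
Let $\tau$ have depth $d$ and dimension $c$, and let $p_\tau(S)$ count its
Boolean refinements of size at most $S$. Then $p_\tau(S)=O(S^c)$ if $d=1$, and
$\ln p_\tau(S)=O(h_{d,c}(S))$ if $d\ge2$.
\end{proposition}
\begin{proof}
For $d=1$, a refinement is given by $O(1)$ Booleans and $c$ multiplicities. For
$d\ge2$ we use induction. A refinement is a bounded tuple of Booleans and
multisets, and components of smaller depth or dimension obey smaller bounds. So
we may assume $\tau=\oc\tau'$.

Let $d=2$, and let $a_k$ count the refinements of $\tau'$ of size $k$. For
$y>0$ we have
\[
\sum_ka_ke^{-yk}=y\int_0^\infty p_{\tau'}(x)e^{-yx}\,dx=O(y^{-c}).
\]
For $\theta>0$, the generating function of multisets gives
\[
\ln p_\tau(S)\le\theta S-\sum_ka_k\ln(1-e^{-\theta k})
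=\theta S+\sum_{i\ge1}\frac1i\sum_ka_ke^{-i\theta k}=\theta S+O(\theta^{-c}).
\]
Take $\theta=S^{-1/(c+1)}$.

Let $d\ge3$ and $g(k)=k/h_{d-1,c}(k)$. For large $k$, the function $g$ increases
to infinity and $\ln p_{\tau'}(k)\le Ck/g(k)$ for a constant $C$. Put
$\ell=((\ln S)/2C)^{1+1/c}$ if $d=3$, and $\ell=\ln S$ otherwise. For large $S$
we have $p_{\tau'}(\ell)\le\sqrt S$. So the elements of size at most $\ell$ in a
multiset can be chosen in at most $(S+1)^{\sqrt S}$ ways.

List the other elements in any order. The partial sums of their sizes form a
subset of $\{1,\dots,S\}$ with at most $S/\ell$ members, which leaves at most
$(e\ell)^{S/\ell}$ choices. Given the sizes, there are at most $e^{CS/g(\ell)}$
lists. Hence
\[
\ln p_\tau(S)\le\sqrt S\ln(S+1)+\frac{S\ln(e\ell)}\ell+\frac{CS}{g(\ell)}.
\]
The last term dominates, and $g(\ell)$ is of order $(\log^{(d-2)}S)^{1/c}$.
\end{proof}

By Lemma~\ref{lem:run}, the judgments of a $\Theta$-program refine their
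signatures. At depth $0$ they have $O(1)$ fillings. So Thm.~\ref{thm:lifted} and
Prop.~\ref{prop:count} prove Thm.~\ref{thm:main}(2). At depth $1$ the cost is
$O(|\pi|\,S^{2c})$ operations.

\section{Lifted Factors Are Optimal}\label{sec:lower}
A \emph{cut} is a simply typed program $\Let xus$, given with its derivation.
Let $\tau$ be the simple type of $x$ and $A$ its shape. We show that programs
can use all $N(A)$ fillings, for every cut. Let $\mu(a)$ be the probability of
obtaining the filling $a$ when each atom of $A$ is replaced by an independent
fair coin.

\subsection{Programming with Tests}
A \emph{test} on a simple type is a formula denoting a rational function of its
Boolean refinements. Tests are generated as follows.
\begin{itemize}
\item On any type: rational constants $q$, sums $F+F'$, and products $FF'$.
\item On $\B$: any function $f:\{\tr,\fa\}\to\mathbb Q$.
\item On a tensor or an arrow: $F\boxtimes F'$, with value $F(a)F'(a')$ at
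$a\otimes a'$ or $a\lo a'$.
\item On $\oc\tau'$: $\all(F)$, with value $\prod_iF(a_i)$ at $[a_1,\dots,a_m]$.
\end{itemize}
For the moment we allow CPTs with arbitrary rational entries, each row summing
to $1$. Define $\score_f(g,y)=\Let z{\phi\langle g,y\rangle}\obs(z=\tr)$, where
$\phi(\tr\mid\tr,y)=f(y)$ and $\phi(\tr\mid\fa,y)=1$.

At a positive type, put $A^\circ=A$, $\mathsf{get}\,x=x$ and $\Put t=t$. At an
arrow type, put $A^\circ=[A]$, $\mathsf{get}\,x=\der x$ and $\Put t=\oc t$. The
\emph{wrapper} $w_F(g,x)$ forwards $x$ and, when $g$ is true, multiplies the
weight by $F$:
\begin{align*}
w_q(g,x)&=\Let z{\score_q(g,g)}\mathsf{get}\,x\\
w_f(g,x)&=\Let z{\score_f(g,x)}x\\
w_{F\boxtimes F'}(g,x)&=\Letp{y,y'}x\Let y{w_F(g,y)}\Let{y'}{w_{F'}(g,y')}
 \langle y,y'\rangle&&(\otimes)\\
w_{F\boxtimes F'}(g,x)&=\lambda y.\,\Let y{w_F(g,y)}
 \Let x{\Put((\der x)\,y)}w_{F'}(g,x)&&(\lo)\\
w_{\all(F)}(g,x)&=\oc\big(\Let x{\Put(\der x)}w_F(g,x)\big)\\
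w_{FF'}(g,x)&=\Let x{\Put w_F(g,x)}w_{F'}(g,x)\\
w_{F+F'}(g,x)&=\Let z{\score_2(g,g)}\Let e\coin\Let{g_1}{g\wedge e}\\
&\qquad\Let{g_2}{g\wedge\neg e}\Let x{\Put w_F(g_1,x)}w_{F'}(g_2,x)
\end{align*}
The conjunctions are deterministic CPTs. The \emph{randomizer} $\rnd(x)$ is
defined by recursion on the type. It uses the clauses for $\boxtimes$ and $\all$
without $g$, and at $\B$ it is $\coin$.

Replace each $\obs(y=\mathtt b)$ in $u$ and $s$ by $y$. With $\mathtt{true}$ the
CPT that always returns $\tr$, define
\begin{align*}
u_F&=\Let xu\Let x{\rnd(x)}\Let g{\mathtt{true}}w_F(g,x),\\
s_F&=\Let g{\mathtt{true}}\Let x{w_F(g,x)}\Let x{\rnd(x)}s.
\end{align*}

\begin{lemma}[Tests Are Definable]\label{lem:wrap}
In $\Let x{u_F}s_{F'}$ the variable $x$ has shape $A$, and the total weight of
the program is $\sum_a\mu(a)F(a)F'(a)$. The derivation has size polynomial in
those of the cut and the tests. Judgments inside wrappers and randomizers have
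size $O(|A|)$. Their signatures lie in a finite set that depends only on $\tau$.
If $\tau$ has depth at least $2$, this set has the depth and dimension of $\tau$.
\end{lemma}
\begin{proof}
Induction on the clauses gives derivations of $g:\bullet,x:A^\circ\vdash w_F:A$
and $x:A^\circ\vdash\rnd(x):A$, for every shape $A$ of the right simple type.
Each subterm is typed at most $|A|$ times. Each judgment involves $O(1)$
Booleans and $O(1)$ parts of $A$. The only new thunk types are $\oc\tau'$ with
$\tau'$ an arrow, and such a $\tau'$ is a suffix of a type that stands under
$\oc$ in $\tau$. This proves the claims on shapes, sizes and signatures. By
Lemma~\ref{lem:run}, the program has a run, and so a named derivation of this
shape.

In that derivation, each wrapper has a judgment $g:G,x:A'^\circ\vdash w_F:A'$,
with the \emph{same} named type $A'$ on both sides. The names it creates are
bound to $z,e,g_1,g_2$ and never leave it. By induction on $F$, summing them out
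leaves $F(\sigma A')$ if $\sigma G=\tr$, and $1$ otherwise. For products,
$\boxtimes$ and $\all$, the subwrappers create disjoint sets of names, so their
values multiply. For a sum, the two cases give
$2(\frac12F+\frac12F')$ and $\frac12+\frac12$.

Now take a judgment $x:A_1^\circ\vdash\rnd(x):A_2$. By induction on the type,
the atoms in positive position in $A_2$ and in negative position in $A_1$ are
distinct names created by its coins. Polarity flips, as usual, on the left of an
arrow. So the type $A'$ shared by the two outer wrappers consists of distinct
fair coins without parents.

Sum out the wrappers and their deterministic guards, which leaves
$F(\sigma A')F'(\sigma A')$. Then sum out the other names outside $A'$, in
reverse order of creation. Each then occurs only in its own CPT, and contributes
$1$. What remains is the stated expectation.
\end{proof}

\paragraph{Back to Probabilities.}
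In every score, replace each entry $q=\phi(\tr\mid\cdot)$ by
$\frac12+\xi(q-\frac12)$. The total weight becomes a polynomial $Z(\xi)$ of
degree at most the size of the derivation, and $Z(1)$ is the value in
Lemma~\ref{lem:wrap}. For $0\le\xi\le1/(1+2\max|q|)$, all tables are genuine
CPTs and $Z(\xi)$ is the probability of the evidence. So polynomially many
inference queries determine $Z(1)$, by interpolation.

\begin{lemma}[Indicators]\label{lem:ind}
Fix a depth $d$. On Boolean types of size at most $S$, the indicator $I_a$ of a
type $a$ and the indicator $I_B$ of a shape $B$ are given by tests constructible
in time $S^{O(1)}$.
\end{lemma}
\begin{proof}
For a $\{0,1\}$-valued test $I$, let $\#I$ count the elements of a multiset that
satisfy it. Then $\all(1+(z-1)I)=z^{\#I}$. By Vandermonde inversion, the
indicator $[\#I=i]$ is a linear combination of these tests for $z=1,\dots,S+1$.
The indicator of a multiset with $m$ elements and multiplicities $m_a$ is
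$[\#1=m]\prod_a[\#I_a=m_a]$. For tensors and arrows use $\boxtimes$. Shapes are
treated alike, starting from the constant $1$ on $\B$. Each level of $\oc$
multiplies the size by a polynomial in $S$.
\end{proof}

\begin{theorem}[Minimal Length]
For every cut of shape $A$ there are terms $u_a$ and $s_{a'}$, indexed by the
fillings of $A$, such that each $\Let x{u_a}s_{a'}$ is a cut of shape $A$ and
the matrix of their probabilities of evidence is invertible.
\end{theorem}
\begin{proof}
Take $u_{I_a}$ and $s_{I_{a'}}$. At $\xi=1$ the matrix is diagonal, with entries
$\mu(a)>0$. Its determinant is thus a nonzero polynomial in $\xi$, and is
nonzero at some rational $\xi$ that gives genuine CPTs.
\end{proof}

Hence a semantics that assigns vectors to the two sides of the cuts of shape
$A$, and combines them bilinearly, needs at least $N(A)$ coordinates. This is
exactly the length of the lifted factor of $u$.

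\subsection{Encoding Formulas}
A \emph{$b$-bit code} for a shape $A$ consists of distinct fillings $a_z$ for
$z\in\{0,1\}^b$, called codewords, and of tests $V,Q_1,\dots,Q_b$. We require
$Q_i(a_z)=z_i$, $V(a_z)=1/\mu(a_z)$, and $V=0$ on the other fillings of $A$.

\begin{lemma}[Codes]\label{lem:code}
For every $d$ there is $\varepsilon_d>0$ such that each shape $A$ refining a
type of depth at most $d$ has a code with at least $\varepsilon_d\log N(A)$
bits. Its tests are constructible in time polynomial in $|A|$.
\end{lemma}
\begin{proof}
Put $\varepsilon_0=1$ and $\varepsilon_d=\min(\varepsilon_{d-1}/2,1/13)$. An
atom has a one-bit code. For tensors and arrows, $N$ and $\mu$ are
multiplicative, and we concatenate codes using $\boxtimes$.

They are also multiplicative over the groups of elements of equal shape in a
multiset. A test is confined to the group of shape $B$ by replacing each
outermost $\all(F)$ with $\all(1+I_B(F-1))$. So it suffices to treat $m\ge1$
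copies of one shape $B$. Put $\nu=N(B)$. If $\nu=1$, the code with no bits
works, so assume $\nu\ge2$. A filling $M$ has
$\mu(M)=(m!/M!)\prod_{a\in M}\mu_B(a)$.

\emph{Case 1: $\varepsilon_{d-1}\log\nu\ge2\lceil\log m\rceil$.} By induction,
take a code $V',Q'_1,\dots,Q'_{b'}$ for $B$. Call its first $\lceil\log m\rceil$
bits the address. The new codewords consist of $m$ codewords of $B$ with
addresses $0,\dots,m-1$, and their remaining bits are the new bits. There are at
least $mb'/2\ge\varepsilon_d\log N(A)$ of them, since $N(A)\le\nu^m$. Let $D_j$
be the product of tests $Q'_i$ and $1-Q'_i$ that recognizes address $j$. Take
\[
V=\frac1{m!}\,\all(V')\prod_{j<m}[\#D_j=1],\qquad
Q_{j,i}=\all\big(1+D_j(Q'_i-1)\big).
\]
If some element is not a codeword, $\all(V')$ vanishes. Otherwise each $D_j$ is
$\{0,1\}$-valued on the elements, and the tests have the required values.

\emph{Case 2: otherwise.} Now $\nu\le(2m)^{2/\varepsilon_{d-1}}$, so the
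fillings of $B$ can be listed in polynomial time. Put
\[
r=\min(m,\lfloor\nu/2\rfloor),\quad p=\lfloor\nu/r\rfloor\ge2,\quad
q=\lfloor m/r\rfloor\ge1,\quad k=\lfloor\log(p+q-1)\rfloor\ge1.
\]
Choose $r$ disjoint blocks of $p$ fillings of $B$, and numbers
$q_i\in\{q,q+1\}$ with sum $m$. Block $i$ has
$\binom{p+q_i-1}{q_i}\ge p+q-1$ multisets of cardinality $q_i$. Select $2^k$ of
them and label them by $k$-bit words. A codeword is a union of one selected
multiset from each block, so the code has $rk$ bits.

For a selected multiset $M$, let $I^M$ be the product of $[\#I_a=M(a)]$ over the
fillings $a$ in its block. A bit is the sum of $I^M$ over those $M$ whose label
has that bit set. Take
\[
V=\frac1{m!}\prod_{i=1}^r\ \sum_{M\text{ selected in block }i}
\frac{M!}{\prod_{a\in M}\mu_B(a)}\,I^M .
\]
To count the bits, let $\ell=\min(\nu,m)$. Then $r\le\ell\le3r$ and
$(\nu+m)/r<p+q+2\le3\cdot2^k$. Therefore
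\[
\log N(A)\le\log\binom{\nu+m}\ell\le\ell\log\frac{e(\nu+m)}\ell
\le3r\,(k+\log 3e)\le13\,rk.
\]
In both cases, one level of $\oc$ multiplies the construction time by a
polynomial.
\end{proof}

\begin{theorem}[Every Cut Is Hard]\label{thm:embed}
Fix $d$. Given a cut of depth at most $d$ and shape $A$, and a 3-CNF on at most
$\varepsilon_d\log N(A)$ variables, one can count its models in polynomial time
with inference queries on programs of the form in Lemma~\ref{lem:wrap}.
\end{theorem}
\begin{proof}
Take the code of Lemma~\ref{lem:code}. Pad the formula with unused variables,
which multiplies the count by a known power of two. Represent a literal $l$ by
$Q_i$ or $1-Q_i$, and put
\[
F=V\prod_{\text{clauses }C}\Big(1-\prod_{l\in C}(1-l)\Big),\qquad F'=1.
\]
Then $\sum_a\mu(a)F(a)$ is the number of models. Apply Lemma~\ref{lem:wrap} and
interpolate.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(3)]
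Let $c=2^k$ and $\tau=\oc^d\B^{\otimes k}$. For every large $b$ we build a shape
$A$ refining $\tau$ with
\[
\log N(A)\ge b,\qquad|A|=O\big(b\,(\log^{(d-2)}b)^{1/c}\big),
\]
where $\log^{(0)}b=b$. This gives $h_{d,c}(|A|)=O(b)$.

For $d=2$, let $B_q$ be the multiset of $q$ ground tuples. It has
$\nu_q=\binom{q+c-1}{c-1}$ fillings. Let $A$ contain $\nu_q$ copies of $B_q$ for
each $q\le q_0$. The $q$th group has $\binom{2\nu_q-1}{\nu_q}\ge2^{\nu_q-1}$
fillings. So $\log N(A)=\Omega(q_0^c)$ and $|A|=O(q_0^{c+1})$, and we take $q_0$
of order $b^{1/c}$.

For $d\ge3$, let $m=\lceil2b/\log b\rceil$. By induction, take a shape $B$ of
depth $d-1$ with $N(B)\ge m^2$, and let $A$ consist of $m$ copies of $B$. Then
$N(A)\ge N(B)^m/m!\ge m^m\ge2^b$, and
$|A|=O(m\log m\,(\log^{(d-2)}m)^{1/c})$.

These shapes occur in cuts. Let $u$ be $d$ nested thunks around a term that
tosses $k$ coins and returns their tuple. For a ground shape $B$, let
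$s^B(x)=\coin$. For $B=[B_1,\dots,B_m]$, let $s^B(x)$ run
$\Let y{\der x}s^{B_i}(y)$ for each $i$, discard the results, and end with
$\coin$. Use the cut $\Let xu{s^A(x)}$.

By Lemma~\ref{lem:wrap}, all queries of Thm.~\ref{thm:embed} are then
$\Theta$-programs for one $\Theta$ of depth $d$ and dimension $c$, with
$S=O(|A|)$. Their named derivations can be written down in polynomial time:
all atoms of $A$ are positive, so names pass from each binding to the next. Thus
\#3SAT reduces in polynomial time to inference, which is \#P-hard under Turing
reductions. An algorithm running in time $\poly\cdot2^{o(h_{d,c}(S))}$ would
count the models of a $b$-variable 3-CNF in time $2^{o(b)}$, contradicting
\#ETH.
\end{proof}

\section{Related Work}
The calculus, the compilation into BNs and the factor semantics are due to
Faggian, Pautasso and Vanoni \cite{FPV}. Ehrhard, Faggian and Pagani \cite{EFP}
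implement arbitrary elimination orders by rewriting linear terms. Di Guardia,
Ehrhard, Evrard and Faggian \cite{DEEF} extend compositionality to
decompositions of multiplicative proof-nets. Peterseim and
Lopuha\"a-Zwakenberg \cite{PL} give an algorithm for first-order programs,
parameterized by the treewidth of each function. These works take the width as
given, whereas Sect.~\ref{sec:width} derives it from types, in the presence of
duplicable closures. Evaluation in a finite model, used in
Lemma~\ref{lem:live}, is a classical tool; see \cite{Terui}.

The model behind lifted factors is not new. It is the weighted relational model
\cite{LMMP,ET}, read through intersection types as in \cite{dC,EPT,DFR}. Our
contribution is the analysis of its cost, with matching lower bounds. Dal Lago,
Fiorillo and Pistone \cite{DFP} use this model for higher-order probabilistic
verification, and Crubill\'e \cite{Cru} relates the exponential modality to de
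Finetti's theorem. Replacing exchangeable variables by counts is the idea of
lifted inference in statistical relational models \cite{Milch,NV}, from which we
take the word ``lifted''.

Iterated logarithms like those of Prop.~\ref{prop:count} appear in the
enumeration of unlabeled trees of bounded depth by Pach, Pluh\'ar, Pongr\'acz
and Szab\'o \cite{Pach}. Our tests are related to the parameterized testing
terms that Ehrhard, Tasson and Pagani use for full abstraction \cite{EPT}. Here
the tests must also have polynomial size, bounded signatures and a fixed control
flow. Polynomial interpolation in counting reductions goes back to Valiant
\cite{Val}.

\section{Conclusions}
At fixed simple types of depth $d$, higher-order programs compile into networks
of treewidth $O(n^{d/(d+1)})$, and the exponent is exact. Lifted factors make
inference polynomial at depth one. At greater depths they attain, under \#ETH,
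the optimal order of the exponent in terms of the size of intersection types.

We have not determined the optimal running time in terms of $n$ alone for
$d\ge2$. Our results place it between $2^{n^{\Omega(1)}}$, under \#ETH, and
$2^{O(n^{d/(d+1)})}$. Combining the decomposition of Sect.~\ref{sec:width} with
lifted factors is a natural way to try to narrow this gap.

\end{document}
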